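\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hW}{\widehat W}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{\lvert #1\rvert_\Phi}
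\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Bijections between alcove walks and twisted walks]
{Bijections between walks inside an alcove and twisted walks of bounded amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courtiel, Elvey Price and Marcovici matched walks in a triangle that end anywhere with Motzkin paths of bounded amplitude. They asked for a general framework for such exchanges between domain and endpoint constraints. We give one that covers all irreducible root systems. In an alcove of any type and any size, the walks that start at the origin and end anywhere are in bijection with the walks in a \emph{twisted alcove} that join a prescribed point to a prescribed finite set. This point and this set depend only on the parity of the size. We also characterize the exchanges between an alcove and a twisted alcove that hold for all admissible sizes. Every symmetric space provides one.

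The bijections work step by step and do not depend on the size. They rest on a vanishing theorem for twisted affine Lie algebras, which we prove for all integrable weights. Hong and Kumar had obtained it under a restriction on the weights.

Finally, we prove a conjecture of Bousquet-M\'elou, Fusy and Raschel on double-tandem walks.
\end{abstract}

\maketitle

\section{Introduction}

Two families of lattice walks are sometimes equinumerous because a constraint has moved. The walks of the first family may end anywhere, while those of the second live in another domain and must end at a given place. Several such pairs are known in cones~\cite{Eli15,CFLM}. Mortimer and Prellberg~\cite{MP} found a bounded one. On one side are the walks in a triangle of side $L$ that start from a corner and use three directions $120^\circ$ apart. On the other are the Motzkin paths of \emph{amplitude} at most $L$, that is, of height at most $L/2$ and with no horizontal step at height $L/2$.

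Courtiel, Elvey Price and Marcovici~\cite{CEM} proved this bijectively and found a second example in a pyramid. They asked whether a general framework lies behind such bijections. We answer this question for bounded walks attached to root systems: the triangle becomes an arbitrary alcove, and the strip containing the Motzkin paths becomes a twisted alcove.

We first define these two kinds of domains. We then state the results, compare them with earlier work and outline the paper.

\subsection{Alcoves}

Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\fh$, root system $\Phi$, Weyl group $W$, Weyl vector $\rho$ and dual Coxeter number $h$. We normalize the invariant form so that $(\alpha,\alpha)=2$ for long roots, and use it to identify $\fh$ with $\fh^*$. The real span $\fh_\R$ of $\Phi$ carries the norm
\[\no x=\max_{\alpha\in\Phi}\,(\alpha,x),\]
for which $\no\rho=h-1$. We write $V_\lambda$ for the irreducible $\fg$-module of highest weight $\lambda$.

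\begin{Definition}[Alcove]
For an integer $L\ge1$, the \emph{alcove} $\cA_L$ of \emph{size} $L$ is the set of dominant weights $\lambda$ with $\no\lambda\le L$.
\end{Definition}

For $\fg=\mathfrak{sl}_{d+1}$, this is the $d$-dimensional simplex of side $L$. The forward steps of~\cite{CEM} are the weights of $\CC^{d+1}$, and the backward steps are the weights of its dual.

\subsection{Twisted alcoves and their walks}\label{ss:twisted}

Let $\sigma$ be an automorphism of $\fg$ of finite order. For $s\in\mathbb Q$, let $\fg_s$ be its eigenspace for the eigenvalue $e^{2\pi\mathrm i s}$. We fix a Cartan subalgebra $\ft$ and positive roots for the reductive algebra $\fk=\fg_0$, and write $E_\nu$ for the irreducible $\fk$-module of highest weight $\nu$. The centralizer of $\ft$ in $\fg$ is a Cartan subalgebra, which we take as $\fh$. Restricting weights to $\ft$ is then the orthogonal projection $x\mapsto\bar x$ onto $\ft_\R=\ft\cap\fh_\R$, and $\bar x$ is the average of the $\sigma$-orbit of $x$. The $\ft$-weight spaces of a module $V$ are denoted by $V[\gamma]$.

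The following facts are standard~\cite[Chapters 6--8]{Kac}. The Lie algebra
\[\hg=\bigoplus_s\fg_st^s\oplus\CC\mathbf K,\qquad [ut^s,vt^{s'}]=[u,v]t^{s+s'}+s\,\delta_{s+s',0}(u,v)\mathbf K,\]
with $\mathbf K$ central, is the derived algebra of an affine Kac--Moody algebra. Its real roots are the pairs $a=(\beta,s)$ with $\beta\ne0$ and $\fg_s[\beta]\ne0$. Such a root is positive if $s>0$, or if $s=0$ and $\beta$ is positive for $\fk$. Let $a_i=(\beta_i,s_i)$, for $0\le i\le\dim\ft$, be the simple roots. Those with $s_i=0$ are the simple roots of $\fk$. For $x\in\ft_\R$, put
\[\ell_a^L(x)=2\,\frac{(\beta,x)+sL}{(\beta,\beta)}.\]
The numbers $\ell^L_i(x)=\ell^L_{a_i}(x)$ are the \emph{labels} of $x$. They satisfy a single relation $\sum_ic_i\ell_i^L(x)=L$, where the $c_i$ are positive integers with sum $h$. In particular there is a point $\rho_\sigma$ with $\ell^h_i(\rho_\sigma)=1$ for all $i$.

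Put $N=L+h$. The affine Weyl group $\hW$ is generated by the reflections
\[r_a\cdot x=x-\ell_a^N(x+\rho_\sigma)\,\beta ,\]
and its simple reflections are $r_i\cdot x=x-(\ell^L_i(x)+1)\beta_i$. It acts on the set $X_L$ of points with integer labels, and $\ell_a^N(x+\rho_\sigma)\in\Z$ on this set. Each real root comes with an $\mathfrak{sl}_2$-triple in $\fg$. Hence the $\ft$-weights of a finite-dimensional $\fg$-module translate $X_L$ into itself, and their multiset is invariant under the linear part of each $r_a$.

\begin{Definition}[Twisted alcove, walks]
The \emph{twisted alcove} $\cB_L$ is the set of points whose labels are nonnegative integers. For $\kappa\in\cA_L$ and $\nu,\nu'\in\cB_L$, we draw
\begin{equation}\label{eq:T}
T_\kappa(\nu,\nu')=\sum_{w\in\hW}\sgn(w)\dim V_\kappa[w\cdot\nu'-\nu]
\end{equation}
edges of \emph{type} $\kappa$ from $\nu$ to $\nu'$. A \emph{walk of type} $(\kappa_1,\dots,\kappa_n)\in\cA_L^n$ is a sequence of $n$ consecutive edges of these types. When $\sigma$ is the identity, $\cB_L$ is $\cA_L$, and we write $A_\kappa$ for the matrix $T_\kappa$.
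\end{Definition}

Formula~\eqref{eq:T} is the reflection principle~\cite{GeZe} for steps given by the weights of $V_\kappa$. Theorem~\ref{theo:positive} below shows that it is never negative. If $\sigma$ is inner, the labels identify $\cB_L$ and its walks with $\cA_L$ and its walks.

For small steps, the definition gives ordinary confined walks, as the next lemma shows. In $\cA_L$, the lemma applies to all minuscule weights and to the highest short root, so every root system has such steps.

\begin{Lemma}\label{lem:small}
Suppose that, for every $i$, each $\ft$-weight $\gamma\neq-\beta_i$ of $V_\kappa$ satisfies $2(\beta_i,\gamma)/(\beta_i,\beta_i)\ge-1$. Then $T_\kappa(\nu,\nu')=\dim V_\kappa[\nu'-\nu]$ for $\nu'\ne\nu$, and
\[T_\kappa(\nu,\nu)=\dim V_\kappa[0]-\sum_{i\,:\,\ell_i^L(\nu)=0}\dim V_\kappa[-\beta_i].\]
\end{Lemma}

\begin{proof}
A point of $X_L$ is either fixed by a reflection or uniquely of the form $w\cdot\nu'$ with $\nu'\in\cB_L$. If all labels of $\nu+\gamma$ are at least $-1$, this point lies in $\cB_L$ or is fixed by some $r_i$. Otherwise $\gamma=-\beta_i$ and $\ell^L_i(\nu)=0$ for some $i$, and $\nu+\gamma=r_i\cdot\nu$.
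\end{proof}

\begin{Example}\label{ex:motzkin}
Let $\fg=\mathfrak{sl}_{2k+1}$, and let $\sigma$ be the automorphism of order $4$ with $\fk=\mathfrak{sp}_{2k}$. In the usual coordinates,
\[\cB_L=\{x\in\Z^k: L/2\ge x_1\ge\dots\ge x_k\ge0\}.\]
For $V_\kappa=\CC^{2k+1}$, the steps are the vectors $\pm\epsilon_i$ and one zero step, which is forbidden when $x_1=L/2$. For $k=1$, the walks from $0$ to $0$ are the Motzkin paths of amplitude at most $L$.
\end{Example}

\subsection{Courtiel, Elvey Price and Marcovici's question}

Let $\mu\in\ft_\R$, and let $\cF\subset\ft_\R$ be finite. A size $L$ is \emph{admissible} if $\cB_L$ contains $\mu$ and $\cF$. If one size is admissible, then infinitely many are.

\begin{Definition}[Trade-off]
The pair $(\mu,\cF)$ is a \emph{trade-off} at an admissible size $L$, with \emph{end set} $\Gamma_L\subseteq\cA_L$, if for every type there are as many walks from $0$ to $\Gamma_L$ in $\cA_L$ as walks from $\mu$ to $\cF$ in $\cB_L$.
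\end{Definition}

Our main result is that Mortimer and Prellberg's phenomenon occurs in every alcove.

\begin{Theorem}\label{theo:free}
Let $\fg$ be any simple Lie algebra, let $\sigma$ be its Chevalley involution, and fix a parity. There is an explicit pair $(\mu,\cF)$ which, at every size $L\geq1$ of this parity, is a trade-off whose end set is the whole alcove $\cA_L$.

For odd sizes in types $A_{2k}$, $E_6$, $E_8$ and $G_2$, we have $\cF=\{\mu\}$. Walks with a free endpoint are then as numerous as excursions.
\end{Theorem}

Here $\cB_L$ has dimension $\lceil d/2\rceil$ in type $A_d$, dimension $2k$ in type $D_{2k+1}$ and dimension $4$ in type $E_6$. In the remaining types it is a copy of $\cA_L$. Concrete cases are given in Subsection~\ref{ss:examples}.

The next theorem describes the general framework and supplies the bijections. For a dominant weight $\lambda$, put
\[\mult(\lambda)=\sum_{\nu\in\cF}\,[V_\lambda\otimes E_\mu:E_\nu],\]
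where the brackets denote multiplicities of $\fk$-modules.

\begin{Theorem}\label{theo:framework}
Let $\sigma$ be any automorphism of finite order, and let $(\mu,\cF)$ have an admissible size.
\begin{enumerate}
\item The pair $(\mu,\cF)$ is a trade-off at every admissible size if and only if $\mult(\lambda)\le1$ for every dominant weight $\lambda$.
\item In that case $\Gamma_L\subseteq\{\lambda\in\cA_L:\mult(\lambda)=1\}$. Equality holds as soon as
\begin{equation}\label{eq:far}
\no{r_i\cdot\nu}>L+\no\mu\qquad\text{for all $\nu\in\cF$ and all $i$ with $s_i>0$.}
\end{equation}
\item In that case Algorithm~\ref{algo} defines a single map which, for every admissible $L$, restricts to a type-preserving bijection from the walks from $\mu$ to $\cF$ in $\cB_L$ to the walks from $0$ to $\Gamma_L$ in $\cA_L$.
\end{enumerate}
\end{Theorem}

For $\mu=0$ and $\cF=\{0\}$, the condition in (1) says that $\fk$ is a spherical subalgebra. These were classified by Kr\"amer~\cite{Kra}.

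The closest earlier work is by Huh, Kim, Krattenthaler and Okada~\cite{HKKO}. They extended the Mortimer--Prellberg identity to simplices of all dimensions, that is, to type $A$, using Pfaffian and determinant identities for cylindric Schur functions. Bijections on cylindric tableaux were developed further in~\cite{Eli25,Dob}. Also in type $A$, Wenzl~\cite{Wen} constructed analogues of the orthogonal and symplectic symmetric spaces inside fusion categories. For modular data of odd conductor, Coste and Gannon~\cite{CG} express Frobenius--Schur indicators as fusion coefficients, which is closely related to the case $\cF=\{\mu\}$. We are not aware of an earlier result for all root systems and all sizes.

The matrices $T_\kappa$ themselves are known in conformal field theory as twisted fusion matrices~\cite{BFS,GG,QRS}. For $\sigma$ the identity, formula~\eqref{eq:T} is the Kac--Walton formula, and Teleman~\cite{Tel} explained its positivity by a vanishing theorem for Lie algebra homology. Hong and Kumar~\cite{HK1} conjectured a twisted version of his theorem and deduced a twisted Kac--Walton formula from it. They later proved the vanishing under a bound on the weights, excluding triality~\cite{HK2}. The dimensions of twisted conformal blocks were computed by another method in~\cite{DM}. We prove the vanishing for all $\sigma$ and all integrable weights in the case of one evaluation module, which is the case that the Kac--Walton formula requires.

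\subsection{Outline of the paper}

Section~\ref{s:transfer} relates walks in $\cA_L$ to walks in $\cB_L$, and shows that under~\eqref{eq:far} the affine reflections in~\eqref{eq:T} contribute nothing. This already gives a trade-off for each symmetric space. Section~\ref{s:free} proves Theorem~\ref{theo:free}. These two sections only manipulate the matrices $T_\kappa$ and do not use their positivity.

Section~\ref{s:bij} proves the vanishing theorem and Theorem~\ref{theo:framework}. The bijections use the scaffolding method of~\cite{CEM}.

Section~\ref{s:tandem} is independent of the others. It proves a conjecture from~\cite{BFR} which is also raised in the conclusion of~\cite{CEM}.

\section{From alcove walks to twisted walks}\label{s:transfer}

\subsection{Multiplying the matrices}

The following identity is known in physics~\cite{BFS,GG}. We include a short proof.

\begin{Proposition}\label{prop:transfer}
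For $z,\kappa\in\cA_L$, we have $T_zT_\kappa=\sum_{z'\in\cA_L}A_\kappa(z,z')\,T_{z'}$.
\end{Proposition}

The proof needs some translations of $\hW$.

\begin{Lemma}\label{lem:translation}
For every long root $\alpha$, the translation by $N\bar\alpha$ belongs to $\hW$.
\end{Lemma}

\begin{proof}
No root vanishes on $\ft$, so $\sigma$ fixes a regular point and permutes a set of simple roots. By inspection of the diagram automorphisms, either the $k$ roots in the orbit of $\alpha$ are pairwise orthogonal, or $k=2$ and their sum is a root.

Put $\beta=\bar\alpha$. In the first case $(\beta,\beta)=2/k$. Since $\sigma$ permutes $k$ root spaces cyclically, there are real roots $(\beta,s)$ and $(\beta,s+1/k)$. In the second case $(\beta,\beta)=1/2$. The two eigenvectors of $\sigma$ in the sum of the two root spaces have a nonzero bracket, so there are real roots $(\beta,s)$ and $(2\beta,2s+1/2)$.

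We thus have two parallel mirrors, on which the values of $(\beta,\cdot)$ differ by $\delta=N/k$ in the first case and by $\delta=N/4$ in the second. The two reflections compose to the translation by $\pm2\delta\beta/(\beta,\beta)=\pm N\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Call $f:X_L\to\CC$ \emph{antisymmetric} if $f(w\cdot x)=\sgn(w)f(x)$ for all $w\in\hW$. Such a function is freely determined by its values on $\cB_L$. On these functions, $T_\kappa$ is the matrix of the operator
\[f\longmapsto\sum_\gamma\dim V_\kappa[\gamma]\,f(\,\cdot+\gamma).\]

Let $M$ be the lattice of translations of $\hW$. The functions on the finite set $X_L/M$ have an orthogonal basis of exponentials $e_y(x)=e^{2\pi\mathrm i(x,y)}$, with $y\in\ft_\R$ and $(y,M)\subseteq\Z$. The above operator multiplies $e_y$ by the character value $\chi_\kappa(y)=\sum_\gamma\dim V_\kappa[\gamma]\,e_y(\gamma)$.

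If $(\alpha,y)\in\Z$ for some $\alpha\in\Phi$, then $e_y$ is invariant under $r_a$ for any real root $a=(\bar\alpha,s)$. It is then orthogonal to all antisymmetric functions. It therefore suffices to prove
\begin{equation}\label{eq:chi}
\chi_z(y)\chi_\kappa(y)=\sum_{z'}A_\kappa(z,z')\chi_{z'}(y)
\end{equation}
when no $(\alpha,y)$ is an integer.

For a weight $x$ of $\fg$, put $D(x)=\sum_{w\in W}\sgn(w)\,e_y(w(x+\rho))$. By Weyl's formulas, $D(0)\ne0$ and $\chi_z(y)=D(z)/D(0)$. The affine Weyl group of $\cA_L$ is generated by $W$ and the translations by $N\alpha$ with $\alpha$ long. Lemma~\ref{lem:translation} gives $(N\alpha,y)\in\Z$ for these roots, so $D$ is antisymmetric for this group. Since the weights of $V_\kappa$ are $W$-invariant, the operator with matrix $A_\kappa$ multiplies $D$ by $\chi_\kappa(y)$. This is~\eqref{eq:chi}.
\end{proof}

\begin{Corollary}\label{cor:anywhere}
Suppose that $\lambda\mapsto\sum_{\nu\in\cF}T_\lambda(\mu,\nu)$ is the indicator function of a subset $\Gamma$ of $\cA_L$. Fix a type. Let $f(z)$ count the walks from $z$ to $\Gamma$ in $\cA_L$, and let $g(\nu)$ count the walks from $\nu$ to $\cF$ in $\cB_L$. Then
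\[f(z)=\sum_{\nu\in\cB_L}T_z(\mu,\nu)\,g(\nu).\]
In particular, $(\mu,\cF)$ is a trade-off with end set $\Gamma$.
\end{Corollary}

\begin{proof}
By induction, $T_zT_{\kappa_1}\cdots T_{\kappa_n}=\sum_\lambda(A_{\kappa_1}\cdots A_{\kappa_n})(z,\lambda)\,T_\lambda$. Sum the entries in row $\mu$ and in the columns of $\cF$. For the last claim, note that $T_0$ is the identity matrix.
\end{proof}

\subsection{Reflections that are out of reach}

For fixed weights and large $L$, it is known that $T_\lambda(\mu,\nu)$ is a multiplicity of $\fk$-modules; see for instance~\cite{GG2}. We need a bound good enough to cover every $\lambda$ in the alcove.

\begin{Proposition}\label{prop:far}
Let $\lambda\in\cA_L$ and $\mu,\nu\in\cB_L$. If $\no{r_i\cdot\nu}>\no\lambda+\no\mu$ for all $i$ with $s_i>0$, then
\[T_\lambda(\mu,\nu)=[V_\lambda\otimes E_\mu:E_\nu].\]
Moreover, we always have
\begin{equation}\label{eq:bound}
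\no{r_i\cdot\nu}\ \ge\ 2s_iL+(\beta_i,\beta_i)+(\beta_i,\nu).
\end{equation}
\end{Proposition}

\begin{proof}
On $\ft_\R$, the norm $\no x$ is the maximum of $(\beta,x)$ over the $\ft$-weights $\beta$ of $\fg$. It is therefore invariant under the linear part of each $r_a$. The right-hand side of~\eqref{eq:bound} is $(-\beta_i,r_i\cdot\nu)$, which proves this inequality.

Group the terms of~\eqref{eq:T} into cosets $W_\fk w$, where $W_\fk$ is the Weyl group of $\fk$. The Weyl character formula for $\fk$ gives
\[T_\lambda(\mu,\nu)=\sum_w\sgn(w)\,[V_\lambda\otimes E_\mu:E_{w\cdot\nu}],\]
where $w$ runs over the coset representatives of minimal length. If the term of $w$ is nonzero, then $w\cdot\nu-\mu$ is the projection of a weight of $V_\lambda$. The projection is an average of isometries of the norm, so $\no{w\cdot\nu}\le\no\lambda+\no\mu$.

Let $w=r_{i_1}\cdots r_{i_p}\ne1$ be a reduced expression. By minimality, $s_{i_1}>0$. Put $\nu_j=r_{i_1}\cdots r_{i_j}\cdot\nu$. We claim that $\no{\nu_{j-1}}\le\no{\nu_j}$. This gives $\no{w\cdot\nu}\ge\no{r_{i_1}\cdot\nu}$, so the term of $w$ vanishes.

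To prove the claim, consider the positive root $a=(\beta,s)=r_{i_1}\cdots r_{i_{j-1}}(a_{i_j})$. We have $\nu_{j-1}=r_a\cdot\nu_j=\nu_j+c\beta$, where $c=\ell^L_{i_j}(\nu)+1>0$. Also,
\[c=-\ell^N_a(\nu_j+\rho_\sigma)=-\frac{2(\beta,\nu_j)}{(\beta,\beta)}-\ell_a^L(0)-\ell_a^h(\rho_\sigma)\le-\frac{2(\beta,\nu_j)}{(\beta,\beta)},\]
because $a$ is positive. Hence $\nu_{j-1}$ lies on the segment from $\nu_j$ to its image under the linear part of $r_a$. Both ends of this segment have norm $\no{\nu_j}$, and the claim follows by convexity.
\end{proof}

Combining this proposition with Corollary~\ref{cor:anywhere} gives a practical criterion.

\begin{Corollary}\label{cor:criterion}
Let $L$ be admissible. If~\eqref{eq:far} holds and $\mult\le1$ on $\cA_L$, then $(\mu,\cF)$ is a trade-off at size $L$ with end set $\{\lambda\in\cA_L:\mult(\lambda)=1\}$.
\end{Corollary}

\subsection{First trade-offs}

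If $\sigma$ is an involution, the space of $\fk$-invariants of $V_\lambda$ has dimension at most $1$. The weights for which it is nonzero are called \emph{spherical}, and are listed by the Cartan--Helgason theorem~\cite[Chapter V]{Hel}.

\begin{Theorem}\label{theo:symmetric}
Let $\sigma$ be any involution, and suppose that $0\in\cB_L$, as is the case for all even $L$. For every type, the walks in $\cA_L$ from $0$ to a spherical weight are as numerous as the walks in $\cB_L$ from $0$ to $0$.
\end{Theorem}

\begin{proof}
Each positive $s_i$ is at least $1/2$, so~\eqref{eq:bound} gives $\no{r_i\cdot0}>L$. Apply Corollary~\ref{cor:criterion}.
\end{proof}

\begin{Example}
Take $\mathfrak{sl}_2\times\mathfrak{sl}_2\subset\mathfrak{sp}_4$ and the four cardinal steps. The walks in $L\ge x\ge y\ge0$ from the origin to the diagonal are as numerous as the excursions from the origin in the triangle $x,y\ge0$, $x+y\le L$.
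\end{Example}

\begin{Example}
In Example~\ref{ex:motzkin}, we have $\no x=\max_i|x_i|$. The only reflection to consider in~\eqref{eq:far} sends $0$ to $(L+1)\epsilon_1$. Every $V_\lambda$ contains the trivial $\mathfrak{sp}_{2k}$-module exactly once~\cite{Kra}. So walks with a free endpoint in $\cA_L$ are as numerous as excursions from $0$ in $\cB_L$. This is the theorem of~\cite{MP} for $k=1$, and is proved in~\cite{HKKO} for all $k$.

For $\mathfrak{sp}_4\subset\mathfrak{sl}_4$, the twisted alcove $\{x_1\ge x_2\ge0,\ x_1+x_2\le L\}$ is the waffle of~\cite{CEM}. Take $\mu=0$ and $\cF=\{(j,0):0\le j\le L\}$. The reflection sends $(j,0)$ to $(L+1,L+1-j)$, so~\eqref{eq:far} holds. By the symplectic branching rule~\cite{Sun}, $V_\lambda$ has exactly one constituent of the form $E_{(j,0)}$, and necessarily $j\le\no\lambda$. We recover the correspondence between pyramid walks and waffle walks.
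\end{Example}

\section{Walks with a free endpoint}\label{s:free}

This section proves Theorem~\ref{theo:free}. Let $e_i,f_i,h_i$ be Chevalley generators of $\fg$, and let $\sigma$ be the involution with $\sigma(e_i)=f_i$ and $\sigma(h_i)=-h_i$. The $h_i$ span a Cartan subalgebra $\fh'$, which is conjugate to $\fh$. We write $\lambda_i=\lambda(h_i)$, $a_{ij}=\alpha_j(h_i)$ and
\[b_i=e_i+f_i\in\fk .\]
The element $b_i$ is conjugate to $h_i$ inside the corresponding $\mathfrak{sl}_2$. We fix a node $o$ of the Dynkin diagram whose root is long.

\subsection{The walls of the twisted alcove}

\begin{Lemma}\label{lem:walls}
Let $(-\beta,s)$ be a simple root of $\hg$ with $s>0$. Then $s=1/2$ and $(\beta,\beta)=2$, and $\beta$ is conjugate to $\pm b_o$ by an inner automorphism of $\fk$. Hence $(\beta,\nu)$ is an eigenvalue of $\pm b_o$ on $E_\nu$, and the corresponding label of $\nu$ is $L/2-(\beta,\nu)$.
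\end{Lemma}

\begin{proof}
Put $\fp=\fg_{1/2}$. Since $[\fp,\fp]=\fk$ and $[\fk,\fp]=\fp$, we have $s=1/2$, and $-\beta$ is a lowest weight of the $\fk$-module $\fp$. This module is self-dual, so $\beta$ is one of its highest weights.

The vectors $u_\pm=\frac12(h_o\mp(e_o-f_o))$ lie in $\fp$ and satisfy $[b_o,u_\pm]=\pm2u_\pm$ and $[u_+,u_-]=b_o$. They generate $\fp$. Indeed, the submodule they generate contains $h_o$. It contains $\fh'$, because $[b_j,[b_j,h_i]]=2a_{ij}h_j$ and the Dynkin diagram is connected. Finally, $\fp=\fh'+[\fk,\fh']$.

Conjugate $\pm b_o$ inside $\fk$ to a dominant element $\beta_\pm\in\ft_\R$, and let $u,u'$ be the images of $u_\pm,u_\mp$. As $o$ is long, $(\beta_\pm,\beta_\pm)=2$, and $2$ is the largest eigenvalue of $\ad\beta_\pm$ on $\fg$ and is simple. So $u$ is a highest weight vector for $\fk$, say of weight $\gamma$. For $x\in\ft$,
\[(x,\beta_\pm)=(x,[u,u'])=(x,\gamma)(u,u').\]
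Taking $x=\beta_\pm$ gives $(u,u')=1$, and so $\gamma=\beta_\pm$. The only highest weights of $\fp$ are therefore $\beta_+$ and $\beta_-$.
\end{proof}

\subsection{The two endpoint modules}

We now need $\fk$-modules that meet every $V_\lambda$ exactly once. This is the classical problem of finding a model of representations~\cite{BGG,GZ}. The modules below are versions of the fine and pseudospherical types of~\cite{ABPTV} and of the generalized spin representations of~\cite{HKL}. We build them directly.

\begin{Proposition}\label{prop:model}
There are finite-dimensional $\fk$-modules $S$ and $U$, with $S$ irreducible, on which all the $b_i$ are Hermitian and $b_o^2=1/4$, and such that
\[\dim\Hom_\fk(V_\lambda\otimes S,U)=1\quad\text{for every dominant weight $\lambda$.}\]
In types $A_{2k}$, $E_6$, $E_8$ and $G_2$, we have $U=S$.
\end{Proposition}

We use two known presentations. Put $P_n(x)=(x-n)(x-n+2)\cdots(x+n)$, a polynomial of degree $n+1$.
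\begin{itemize}
\item The Lie algebra $\fk$ is presented by the generators $b_i$ and the relations $P_{-a_{ij}}(\ad b_i)\,b_j=0$ for $i\neq j$ (Berman~\cite{Ber}).
\item The $\fk$-module $V_\lambda$ is presented by one generator $v$ and the relations $P_{\lambda_i}(b_i)\,v=0$ (Kostant~\cite{Kos}).
\end{itemize}
They are often written with $e_i-f_i$, which an automorphism of $\fg$ sends to $\mathrm i\,b_i$. Their leading terms are the Serre relations for the $f_i$ and the relations $f_i^{\lambda_i+1}v=0$.

Suppose that $b_i^3=b_i$ on a $\fk$-module $M$ for all $i$. Kostant's presentation then identifies $\Hom_\fk(V_\lambda,M)$ with the space of $\phi\in M$ such that, for all $i$,
\begin{equation}\label{eq:parity}
b_i\phi=0\ \text{ if $\lambda_i$ is even},\qquad b_i^2\phi=\phi\ \text{ if $\lambda_i$ is odd}.
\end{equation}
We apply this to $M=\Hom(S,U)$.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
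Let $I$ be the set of all nodes in types $A,D,E,G$, and the set of long nodes in types $B,C,F$. Let $\mathcal C$ be the algebra generated by elements $\gamma_i$, for $i\in I$, where $\gamma_i^2=1$, adjacent generators anticommute and the others commute. It is a twisted group algebra of $(\Z/2\Z)^I$. So it is semisimple, and its modules carry inner products for which the $\gamma_i$ are Hermitian.

Let $\Sigma$ be the direct sum of its simple modules, each taken once, and let $S$ be one of them. Changing the signs of some generators turns $S$ into another simple module. By Schur's lemma, for any signs $\eta_i$,
\begin{equation}\label{eq:schur}
\dim\{\phi\in\Hom(S,\Sigma):\gamma_i\phi=\eta_i\phi\gamma_i\text{ for all }i\in I\}=1.
\end{equation}
We shall also use the following identity: if $b^2=1/4$ and $bx=-xb$, then $(\ad b)^2x=x$.

\smallskip\noindent\textbf{1. Types $A,D,E,G$.}
Let $b_i$ act by $\gamma_i/2$. Berman's relations hold, since $P_1$ divides $P_3$. Take $U=\Sigma$. On $\Hom(S,U)$, the element $b_i$ acts by $\phi\mapsto\frac12(\gamma_i\phi-\phi\gamma_i)$. So $b_i^3=b_i$, and~\eqref{eq:parity} reads $\gamma_i\phi=(-1)^{\lambda_i}\phi\gamma_i$. We conclude by~\eqref{eq:schur}.

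In types $A_{2k},E_6,E_8,G_2$, the Cartan matrix has odd determinant. No nontrivial product of distinct generators is then central. Hence $\mathcal C$ is simple and $U=S$.

\smallskip\noindent\textbf{2. Types $B,C,F$.}
Number the nodes along the diagram so that the short ones are $1,\dots,k-1$ and node $k$ is long. Thus $a_{k-1,k}=-2$ and $a_{k,k-1}=-1$. On $S$, let $b_i$ act by $0$ for $i<k$ and by $\gamma_i/2$ for $i\ge k$. The relations hold because $P_2(0)=0$.

The matrix units $E_{ij}\in\mathfrak{gl}_k$ act on the exterior algebra $\Lambda\CC^k$. Put $Z=1-2E_{kk}$, which is an involution of this space. On $\Lambda\CC^k\otimes\Sigma$, set
\[b_i=(E_{i,i+1}+E_{i+1,i})\otimes1\quad(i<k),\qquad b_k=\tfrac12Z\otimes\gamma_k,\qquad b_i=\tfrac12\otimes\gamma_i\quad(i>k).\]
The relations among the short nodes hold in $\mathfrak{gl}_k$, and those among the long nodes hold as before. Generators of nonadjacent nodes commute. Since $b_k$ anticommutes with $b_{k-1}$, we have $P_1(\ad b_k)b_{k-1}=0$. Finally, $E_{kk}$ lies in a copy of $\mathfrak{gl}_2$ on which $\ad b_{k-1}$ is diagonalizable with eigenvalues $0,\pm2$. Hence $P_2(\ad b_{k-1})b_k=0$, and we have a $\fk$-module.

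Let $(v_J)$, for $J\subseteq\{1,\dots,k\}$, be the standard basis of $\Lambda\CC^k$. For $i<k$, the operator $b_i$ exchanges $i$ and $i+1$ in $J$ if exactly one of them lies in $J$, and kills $v_J$ otherwise. Write $\phi\in\Hom(S,\Lambda\CC^k\otimes\Sigma)$ as $\sum_Jv_J\otimes\phi_J$. The conditions~\eqref{eq:parity} for $i<k$ say that $\phi_J$ vanishes except for two complementary sets $J$ determined by $\lambda$. By~\eqref{eq:schur}, the conditions for $i\ge k$ determine each of these two components up to a scalar. So the solutions form a sum of two lines.

It remains to halve the module. The automorphism of $\mathcal C$ that changes the sign of $\gamma_k$ has order two and permutes the simple modules. It is therefore induced by an involution $u$ of $\Sigma$. The involution $v_J\otimes x\mapsto v_{J^c}\otimes ux$ commutes with all the $b_i$ and exchanges the two lines. We take for $U$ its space of fixed points.
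\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
Since the $b_i$ are Hermitian, $U$ and $\Hom(S,U)$ are completely reducible. In what follows, $(-\beta,1/2)$ is any simple root as in Lemma~\ref{lem:walls}, and $r$ is its reflection.

\smallskip\noindent\textbf{(i) Even sizes.}
Take $\mu=0$, and let $\cF$ be the set of highest weights of the constituents of $\Hom(S,U)$. By Proposition~\ref{prop:model}, $\mult(\lambda)=1$ for all $\lambda$. By Lemma~\ref{lem:walls}, $(\beta,\nu)\in\{0,\pm1\}$ for $\nu\in\cF$. So every even $L\geq2$ is admissible, and~\eqref{eq:bound} gives $\no{r\cdot\nu}\ge L+1$.

\smallskip\noindent\textbf{(ii) Odd sizes.}
Let $\mu$ be the highest weight of $S$, and let $\cF$ be the set of highest weights of the constituents of $U$. Again $\mult(\lambda)=1$ for all $\lambda$. Now $(\beta,\nu)=\pm1/2$ for $\nu\in\cF\cup\{\mu\}$. So every odd $L\geq1$ is admissible, and $\no{r\cdot\nu}\ge L+3/2$.

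For each $\alpha\in\Phi$, there is a positive root $(-\bar\alpha,s)$ with $0<s\le1$. Since $\mu\in\cB_1$, this gives $(\alpha,\mu)\le s\le1$. Hence $\no\mu\le1$.

\smallskip
In both cases~\eqref{eq:far} holds, and Corollary~\ref{cor:criterion} concludes the proof.
\end{proof}

\subsection{Examples}\label{ss:examples}

In these examples $\sigma$ is inner, and we identify $\cB_L$ with $\cA_L$.

\begin{Example}[Type $C_d$]
Here $\fk=\mathfrak{gl}_d$, $S=\det^{-1/2}$ and $U\cong\Lambda\CC^d\otimes S$. Consider walks with steps $\pm\epsilon_i$ in $L\ge x_1\ge\dots\ge x_d\ge0$, and put $m=\lfloor L/2\rfloor$. The walks starting from the origin are as numerous as the walks from $(m,\dots,m)$ to one of the $d+1$ points $(m+1,\dots,m+1,m,\dots,m)$. For $d=L=2$, both counts begin $1,1,3,5$.
\end{Example}

\begin{Example}[Type $G_2$]
Let $L=2m+1$. The alcove is the triangle $x,y\ge0$, $x+2y\le L$. The $7$-dimensional module gives the steps $\pm(1,0)$, $\pm(-1,1)$, $\pm(2,-1)$, and a zero step which is forbidden when $x=0$. For $L=1$, the point $\mu$ must carry a loop, so it is $(1,0)$. Adding $2$ to $L$ adds $1$ to its label $y$. Hence the walks starting from $(0,0)$ are as numerous as the excursions from $(1,m)$. For $L=3$, both counts begin $1,1,4,13$.
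\end{Example}

\begin{Example}[Type $E_8$]
Let $L=2m+1$, and let $\omega$ be the highest weight of the module of dimension $3875$. Its node is the one whose removal from the affine diagram leaves $\fk=\mathfrak{so}_{16}$. Since $\cA_1=\{0\}$, we get $\mu=m\omega$. The walks starting from $0$ are as numerous as the excursions from $m\omega$.
\end{Example}

\section{Profiles and bijections}\label{s:bij}

We return to an arbitrary automorphism $\sigma$ of finite order.

\subsection{Profile}

We call $(T_z(\mu,\nu))_{\nu\in\cB_L}$ the \emph{profile} of the point $z\in\cA_L$. By Corollary~\ref{cor:anywhere}, it plays the role of the profile of~\cite{CEM}. To build bijections, we need its entries to be nonnegative. Let $Y_i$ be a vector spanning $\fg_{-s_i}[-\beta_i]$.

\begin{Theorem}\label{theo:positive}
For $\lambda\in\cA_L$ and $\mu,\nu\in\cB_L$,
\[T_\lambda(\mu,\nu)=\dim\Big(V_\lambda\Big/\sum_iY_i^{\ell_i^L(\mu)+1}V_\lambda\Big)[\nu-\mu].\]
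In particular, this number is nonnegative and weakly increases with $L$.
\end{Theorem}

Write $\hg=\fn^-\oplus(\ft\oplus\CC\mathbf K)\oplus\fn^+$, and let $u_-,u_0,u_+$ be the components of $u\in\hg$. Let $\mathcal H$ be the integrable $\hg$-module of highest weight $\mu$ on which $\mathbf K=L$. Let $\hg$ act on $V=V_\lambda$ through the morphism $\ev:\hg\to\fg$ given by $ut^s\mapsto u$ and $\mathbf K\mapsto0$.

\begin{Theorem}\label{theo:vanishing}
For $\lambda\in\cA_L$, $\mu,\nu\in\cB_L$ and $q\ge1$, we have $H_q(\fn^-,\mathcal H\otimes V)[\nu]=0$.
\end{Theorem}

The proof of this vanishing theorem is given in the next subsection.

\begin{proof}[Proof of Theorem~\ref{theo:positive}]
The Bernstein--Gelfand--Gelfand resolution of $\mathcal H$ has in degree $q$ the Verma modules of highest weights $w\cdot\mu$, with $w$ of length $q$~\cite[Chapter IX]{Kum}. Tensored with $V$, it is a free resolution of the $\fn^-$-module $\mathcal H\otimes V$. So the homology in weight $\nu$ has Euler characteristic $\sum_w\sgn(w)\dim V[\nu-w\cdot\mu]$. Applying the linear part of $w^{-1}$ to each weight shows that this is $T_\lambda(\mu,\nu)$.

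By Theorem~\ref{theo:vanishing}, only $H_0$ contributes. The $\fn^-$-module $\mathcal H$ is presented by one generator $v$ and the relations $(Y_it^{-s_i})^{\ell^L_i(\mu)+1}v=0$~\cite[Corollary 10.4]{Kac}. Hence $H_0[\nu]$ is the space in the statement.
\end{proof}

\subsection{Proof of the vanishing theorem}

The strategy is Teleman's~\cite{Tel}, also followed in~\cite{HK2}: a Nakano identity bounds a Laplacian from below. Two choices let us reach all weights. We adapt the grading of $\hg$ to $\nu$, and we bound the curvature of $V$ by a Schur test whose constant tends to $1$.

\medskip\noindent\textbf{1. The complex.}
Put $\xi=(\nu+2\rho_\sigma)/(L+2h)$. For $u\in\fg_{-s}[-\beta]$, give $ut^{-s}$ the \emph{degree} $s+(\beta,\xi)$, and give $\mathbf K$ degree $0$. This is a grading of $\hg$. The degree of $Y_it^{-s_i}$ is a positive multiple of $\ell_i^L(\nu)+2$. So $\fn^-$, $\ft\oplus\CC\mathbf K$ and $\fn^+$ are the parts of positive, zero and negative degree.

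Let $\dagger$ be the antilinear anti-involution of $\fg$ given by a $\sigma$-stable compact form containing $\mathrm i\fh_\R$. Extend it by $(ut^s)^\dagger=u^\dagger t^{-s}$ and $\mathbf K^\dagger=\mathbf K$. The form $\ip uv=(u,v^\dagger)$ is an inner product on $\fg$, and it induces one on $\fn^-$. Both $V$ and $\mathcal H$ are unitary~\cite[Theorem 11.7]{Kac}.

Choose an orthonormal basis of $\fg$ made of eigenvectors for $\sigma$ and $\ft$. Multiplying by powers of $t$ gives an orthonormal basis $(y_a)$ of $\fn^-$. Let $m_a$ be the degree of $y_a$, put $x_a=y_a^\dagger$, and let $(\beta_a,s_a)$ be the root, real or imaginary, of $x_a$. We write $a\sim b$ if $\ev y_a=\ev y_b$. In each class, the degrees are the positive elements of a coset of $\Z$, each taken once.

For homogeneous $u\in\hg$ and $v\in\fn^-$, of degrees $m$ and $m'$, define
\[\nabla(u)v=\frac{m'}{m+m'}[u,v]\quad\text{if }m>0,\qquad \nabla(u)v=[u,v]_-\quad\text{if }m\le0.\]
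In both cases,
\begin{equation}\label{eq:torsion}
\nabla(u)v=\nabla(v)u_-+[u,v]_- .
\end{equation}
We extend $\nabla(u)$ to a derivation of $\Lambda\fn^-$. We give this space the \emph{weighted} inner product, induced by the one for which the $y_a$ are orthogonal and $\|y_a\|^2=m_a$. The factor $m'/(m+m')$ makes $\nabla(u^\dagger)$ the adjoint of $\nabla(u)$. Inner products of two elements of $\fn^-$ written below remain unweighted.

Fix $\eps>0$. On $C=\Lambda\fn^-\otimes\mathcal H\otimes V$, define, for $u$ of degree $m$,
\[\Theta(u)=\nabla(u)\otimes1\otimes1+1\otimes u\otimes1+e^{-\eps|m|}\,1\otimes1\otimes\ev u .\]
Then $\Theta(u)^*=\Theta(u^\dagger)$. Let $\iota_a$ be the contraction with $\iota_ay_b=\delta_{ab}$. It satisfies $\iota_a\iota_b^*+\iota_b^*\iota_a=\delta_{ab}/m_a$. By~\eqref{eq:torsion}, the operator
\[\partial=\sum_a\Theta(y_a)\,\iota_a\]
is, up to sign, the Chevalley--Eilenberg boundary, with the action of $y_a$ on $V$ rescaled by $e^{-\eps m_a}$. Since $\fn^-$ and $\mathcal H$ are graded, this rescaling does not change the homology.

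\medskip\noindent\textbf{2. The curvature.}
For $x\in\fn^+$ and $u\in\fn^-$, put $R(x,u)=[\nabla(x),\nabla(u)]-\nabla([x,u])$. For $v\in\fn^-$, formula~\eqref{eq:torsion} gives
\[R(x,u)v=[x,\nabla(u)v]_--\nabla(u)[x,v]_--\nabla(v)[x,u]_--[[x,u],v]_-.\]
By~\eqref{eq:torsion} and the Jacobi identity, this is symmetric in $u$ and $v$. Since the contractions anticommute,
\begin{equation}\label{eq:bianchi}
\sum_aR(x,y_a)\,\iota_a=\sum_{a,c}\big(R(x,y_a)y_c\big)\wedge\iota_c\iota_a=0 .
\end{equation}
Computing on each tensor factor, we also find
\begin{equation}\label{eq:curv}
[\Theta(x_b),\Theta(y_a)]-\Theta([x_b,y_a])=R(x_b,y_a)-G_{ab}\ev[x_b,y_a],
\end{equation}
where the last term acts on $V$ and
\begin{equation}\label{eq:G}
G_{ab}=e^{-\eps|m_a-m_b|}-e^{-\eps(m_a+m_b)}=2\eps\int_0^{\min(m_a,m_b)}e^{-\eps(m_a+m_b-2\tau)}\,d\tau .
\end{equation}

\medskip\noindent\textbf{3. The Nakano identity.}
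Let $\phi\in C[\nu]$ have exterior degree $q$, and put $\phi_a=\iota_a\phi$. Finitely many $\phi_a$ are nonzero, and $\sum_am_a\|\phi_a\|^2=q\|\phi\|^2$. The series $\partial^*\phi=\sum_b\iota_b^*\Theta(x_b)\phi$ converges absolutely in the completion of $C$, because for large $m_b$ only the action on $V$ remains. We have
\begin{align*}
\|\partial\phi\|^2&=\sum_{a,b}\ip{\Theta(x_b)\Theta(y_a)\phi_a}{\phi_b},\\
\|\partial^*\phi\|^2&=\sum_am_a^{-1}\|\Theta(x_a)\phi\|^2-\sum_{a,b}\ip{\iota_a\Theta(x_b)\phi}{\iota_b\Theta(x_a)\phi}.
\end{align*}
Now $\iota_a\Theta(x_b)\phi=\Theta(x_b)\phi_a+\psi_{ba}$, where
\[\psi_{ba}=\sum_c\ip{[x_b,y_c]_-}{y_a}\,\phi_c=\sum_c\ip{y_c}{[y_b,y_a]}\,\phi_c=-\psi_{ab}.\]
The last double sum therefore expands into the finite sum
\[\sum_{a,b}\Big\langle\big(\Theta(y_a)\Theta(x_b)+\Theta([x_b,y_a]_-)+\Theta([x_b,y_a]_+)\big)\phi_a,\ \phi_b\Big\rangle-\sum_{a,b}\|\psi_{ab}\|^2 .\]
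Using~\eqref{eq:curv} and~\eqref{eq:bianchi}, and dropping the sum of the $\|\Theta(x_a)\phi\|^2/m_a$, we obtain
\[\|\partial\phi\|^2+\|\partial^*\phi\|^2\ \ge\ \sum_{a,b}\ip{\Theta([x_b,y_a]_0)\phi_a}{\phi_b}+\sum_{a,b}\|\psi_{ab}\|^2-Q,\]
where $Q=\sum_{a,b}G_{ab}\ip{\ev[x_b,y_a]\,\phi_a}{\phi_b}$.

We have $[x_b,y_a]_0=\delta_{ab}(\beta_a+s_a\mathbf K)$, and $\phi_a$ has weight $\nu+\beta_a$. So the first sum equals
\[\sum_a\big((\beta_a,\nu+\beta_a)+s_aL\big)\|\phi_a\|^2 .\]
For the second sum, we use the identity~\cite[\S11.6]{Kac}
\[\sum_a[y_a,[x_a,y_c]_-]=\big(2(\beta_c,\rho_\sigma)+2s_ch-(\beta_c,\beta_c)\big)\,y_c .\]
It shows that this sum equals $\sum_c\big(2(\beta_c,\rho_\sigma)+2s_ch-(\beta_c,\beta_c)\big)\|\phi_c\|^2$. By the choice of $\xi$, the two coefficients of $\|\phi_a\|^2$ add up to $(L+2h)m_a$. Hence
\begin{equation}\label{eq:nakano}
\|\partial\phi\|^2+\|\partial^*\phi\|^2\ \ge\ (L+2h)\,q\,\|\phi\|^2-Q .
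\end{equation}

\medskip\noindent\textbf{4. A bound on $Q$.}
Consider the Hermitian form $B(y\otimes v,y'\otimes v')=\ip{[(y')^\dagger,y]v}{v'}$ on $\fg\otimes V$. It is the form of the operator $-\sum_j\ad u_j\otimes u_j^\dagger$, where $(u_j)$ is an orthonormal basis of $\fg$. Every constituent of $\fg\otimes V$ is some $V_{\lambda-\alpha}$ with $\alpha\in\Phi\cup\{0\}$. Comparing Casimir eigenvalues, the operator acts on this constituent by
\[h+(\lambda+\rho,\alpha)-\tfrac12(\alpha,\alpha)\ \le\ h+\no{\lambda+\rho}\ \le\ L+2h-1 .\]
The same bound holds for $B$ on $\fg\otimes C$.

Put $\Psi_\tau=\sum_{a\,:\,m_a>\tau}e^{-\eps(m_a-\tau)}\ev y_a\otimes\phi_a$. By~\eqref{eq:G},
\[Q=2\eps\int_0^\infty B(\Psi_\tau,\Psi_\tau)\,d\tau\ \le\ (L+2h-1)\sum_{a\sim b}G_{ab}\ip{\phi_a}{\phi_b}.\]
The numbers $G_{ab}$ are symmetric and nonnegative. So the last sum is at most
\[\sum_a\|\phi_a\|^2\sum_{b\,:\,b\sim a}G_{ab}\,e^{\eps(m_a-m_b)}.\]
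The degrees in one class are spaced by $1$. By~\eqref{eq:G} again,
\[\sum_{b\,:\,b\sim a}G_{ab}\,e^{\eps(m_a-m_b)}=2\eps\int_0^{m_a}\sum_{b\sim a,\ m_b>\tau}e^{-2\eps(m_b-\tau)}\,d\tau\ \le\ \frac{2\eps}{1-e^{-2\eps}}\,m_a .\]
The factor in front of $m_a$ tends to $1$ as $\eps\to0$. We fix $\eps$ so small that $Q\le(L+2h-\frac12)\,q\,\|\phi\|^2$ for all $\phi$. Then~\eqref{eq:nakano} gives
\begin{equation}\label{eq:gap}
\|\partial\phi\|^2+\|\partial^*\phi\|^2\ \ge\ \tfrac q2\,\|\phi\|^2 .
\end{equation}

\medskip\noindent\textbf{5. Square-summable chains.}
Write $C[\nu]=\bigoplus_{k\ge0}C^{(k)}$, where $k$ is the total power of $t^{-1}$ in $\Lambda\fn^-\otimes\mathcal H$. The summands are orthogonal and finite-dimensional, and $k$ runs over a discrete set. Write $\partial=\partial_0+\partial_1$, where $\partial_1=\sum_ae^{-\eps m_a}\ev(y_a)\,\iota_a$ is the part that acts on $V$. Then $\partial_0$ preserves $k$, while $\partial_1$ is bounded and does not increase $k$.

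In the completion, the closure of $\partial$ is therefore defined on the $\phi$ for which $\partial_0\phi$ is square-summable, and likewise for $\partial^*$. Truncation in $k$ converges in both graph norms. So $\partial^2=0$ persists, and~\eqref{eq:gap} holds on the intersection of the two domains.

It follows that every square-summable cycle $\phi$ of degree $q\ge1$ is the boundary of a square-summable chain. Indeed, let $\chi$ of degree $q$ be in the domain of $\partial^*$, and let $\chi'$ be its projection on $\ker\partial$. Then $\partial^*\chi'=\partial^*\chi$, and
\[|\ip\chi\phi|=|\ip{\chi'}\phi|\le\sqrt2\,\|\partial^*\chi\|\,\|\phi\| .\]
The Riesz representation theorem gives a chain $\psi$ with $\partial\psi=\phi$.

\medskip\noindent\textbf{6. Back to finite chains.}
Let $\phi\in C[\nu]$ be a cycle of degree $q\ge1$, and let $\psi$ be as above. We must replace $\psi$ by a finite sum. We now use the unweighted inner product on $\Lambda\fn^-$. The $m_a$ are bounded away from $0$ and $\psi$ has exterior degree $q+1$, so $\psi$ is still square-summable. The operator $\partial_1$ is still bounded.

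For this inner product, Kostant's Laplacian formula applies~\cite[\S3.4]{Kum}. On the part of $\Lambda\fn^-\otimes\mathcal H$ of index $k$ and $\ft$-weight $\eta$, the operator $\partial_0\partial_0^*+\partial_0^*\partial_0$ is the scalar
\[Nk+\tfrac12(\mu+\rho_\sigma,\mu+\rho_\sigma)-\tfrac12(\eta+\rho_\sigma,\eta+\rho_\sigma).\]
Only finitely many $\eta$ occur in $C[\nu]$, so this scalar tends to infinity with $k$.

Let $C'=\bigoplus_{k\le k_0}C^{(k)}$, a finite-dimensional subcomplex. Take $k_0$ so large that $\phi\in C'$ and that the above scalar exceeds $4\|\partial_1\|^2+2$ for $k>k_0$. On the quotient complex $C[\nu]/C'$, we then have $\|\partial\chi\|^2+\|\partial^*\chi\|^2\ge\|\chi\|^2$. By the argument of Step 5, the completion of this quotient is exact.

The image of $\psi$ in the quotient is a cycle. So there is a square-summable chain $\chi$ with $\psi-\partial\chi\in C'$. This finite chain has boundary $\phi$, which proves Theorem~\ref{theo:vanishing}.\qed

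\subsection{Scaffoldings and bijections}

We first settle the enumerative part of Theorem~\ref{theo:framework}.

\begin{proof}[Proof of Theorem~\ref{theo:framework}, \textup{(1)} and \textup{(2)}]
For admissible $L\ge\no\lambda$, put $t_L(\lambda)=\sum_{\nu\in\cF}T_\lambda(\mu,\nu)$. This number weakly increases with $L$, by Theorem~\ref{theo:positive}. It equals $\mult(\lambda)$ for large $L$, and also under~\eqref{eq:far}, by Proposition~\ref{prop:far}. Hence $0\le t_L\le\mult$. If $\mult\le1$, Corollary~\ref{cor:anywhere} gives a trade-off at every admissible size.

For the converse, apply Proposition~\ref{prop:far} to the identity automorphism. It gives $A_\lambda(0,z)=\delta_{\lambda z}$, because the bound~\eqref{eq:bound} is then at least $L+2$. Counting walks of length $1$ shows that, for any trade-off, $t_L$ is the indicator function of $\Gamma_L$. This proves the converse and (2).
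\end{proof}

Assume now that $\mult\le1$. As $L$ runs over the admissible sizes, the sets $\cA_L$ and $\cB_L$ increase. Number the edges of a given type between two given points as $1,2,\dots$. By Theorem~\ref{theo:positive}, the sets of edges increase as well. We can thus speak of edges without fixing $L$.

\begin{Definition}[Amplitude, cells]
The \emph{amplitude} of an edge is the least admissible size at which it exists. The amplitude of a family of edges is the maximum of their amplitudes. A \emph{cell over $z$ of height $\nu$} is a twisted edge of type $z$ from $\mu$ to $\nu$.
\end{Definition}

Given $z$, $\kappa$ and $\nu'$, consider the following two sets of pairs.
\begin{itemize}
\item The pairs $(c,e)$, where $c$ is a cell over $z$, and $e$ is a twisted edge of type $\kappa$ from the height of $c$ to $\nu'$.
\item The pairs $(e',c')$, where $e'$ is an alcove edge of type $\kappa$ from $z$ to some $z'$, and $c'$ is a cell over $z'$ of height $\nu'$.
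\end{itemize}
By Proposition~\ref{prop:transfer}, the two sets have the same finite number of elements of amplitude at most $L$, for each admissible $L$.

\begin{Definition}[Scaffolding]
Sort both sets by amplitude. Break ties lexicographically, using the coordinates of the intermediate point and then the numbers of the two edges. The \emph{scaffolding} $\delta$ sends the $j$th element of the first set to the $j$th element of the second.
\end{Definition}

Thus $\delta$ is a bijection that preserves the amplitude. It can be tabulated from~\eqref{eq:T}.

\begin{Algorithm}\label{algo}
The input is a twisted walk $(e_1,\dots,e_n)$ from $\mu$ to $\cF$.
\begin{enumerate}
\item Let $c_0$ be the unique cell over $0$. Its height is $\mu$.
\item For $j=1,\dots,n$, let $(e'_j,c_j)=\delta(c_{j-1},e_j)$.
\item Return the alcove walk $(e'_1,\dots,e'_n)$.
\end{enumerate}
\end{Algorithm}

\begin{proof}[Proof of Theorem~\ref{theo:framework}, \textup{(3)}]
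Fix an admissible $L$ and a type $(\kappa_1,\dots,\kappa_n)\in\cA_L^n$. Let $\mathcal W_j$ be the set of triples made of
\begin{itemize}
\item a walk of type $(\kappa_1,\dots,\kappa_j)$ in $\cA_L$ from $0$ to some point $z$,
\item a cell over $z$ of amplitude at most $L$, of some height $\nu$,
\item a walk of type $(\kappa_{j+1},\dots,\kappa_n)$ in $\cB_L$ from $\nu$ to $\cF$.
\end{itemize}
Since $\delta$ preserves the amplitude, the $j$th iteration is a bijection from $\mathcal W_{j-1}$ to $\mathcal W_j$. The set $\mathcal W_0$ is the set of walks from $\mu$ to $\cF$ in $\cB_L$. In $\mathcal W_n$, the cell has its height in $\cF$. There are $t_L(z)$ such cells: one if $z\in\Gamma_L$, and none otherwise. Forgetting the cell therefore identifies $\mathcal W_n$ with the set of walks from $0$ to $\Gamma_L$ in $\cA_L$.
\end{proof}

Once the scaffolding is tabulated, the bijection and its inverse each take $n$ look-ups. The first $j$ steps of the output depend only on the first $j$ steps of the input.

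\section{An involution on double-tandem walks}\label{s:tandem}

A \emph{double-tandem walk} is a walk in $\Z^2$, considered up to translation, with forward steps $(1,0)$, $(-1,1)$, $(0,-1)$ and the opposite backward steps. Its \emph{direction vector} records which steps are forward. The following statement was conjectured by Bousquet-M\'elou, Fusy and Raschel~\cite{BFR}; we obtain it with the whole direction vector preserved.

\begin{Theorem}
There is an explicit involution on double-tandem walks that exchanges $x_{\rm start}-x_{\min}$ and $y_{\rm end}-y_{\min}$, and preserves $y_{\rm start}-y_{\min}$, $x_{\rm end}-x_{\min}$ and the direction vector.
\end{Theorem}

\begin{proof}
Let $\mathsf f_1$ subtract $(2,-1)$ from the step that leaves the last minimum of $x$, if there is such a step. Let $\mathsf f_2$ likewise subtract $(-1,2)$ from the step that leaves the last minimum of $y$. These are Littelmann's root operators for $\mathfrak{sl}_3$~\cite{Lit}, and they preserve the direction vector. Let $\varphi_r$ and $\eps_r$ be the numbers of times that $\mathsf f_r$ and its inverse can be applied. Then
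\[\eps_1=x_{\rm start}-x_{\min},\quad\varphi_1=x_{\rm end}-x_{\min},\quad\eps_2=y_{\rm start}-y_{\min},\quad\varphi_2=y_{\rm end}-y_{\min}.\]
Each connected component for these operators is isomorphic, in a unique way, to the crystal of semistandard tableaux with entries in $\{1,2,3\}$ of some shape with at most two rows~\cite{Lit,BS}. It suffices to define the involution on these tableaux, preserving the shape.

Write $k^\pm=\max(\pm k,0)$. Such a tableau has the form
\[\text{first row }\ 1^{\,p+l+k^-}\,2^{\,i+k^+}\,3^{\,j},\qquad\text{second row }\ 2^{\,p}\,3^{\,i+k^-},\]
for a unique choice of $i,j,l,p\in\N$ and $k\in\Z$. Indeed, $p$ and $j$ are read directly, the twos of the first row and the threes of the second determine $i$ and $k$, and the columns are strict exactly when $l\ge0$.

Read the second row and then the first. Keep only the letters $r$ and $r+1$, and repeatedly cancel a letter $r+1$ immediately followed by a letter $r$. What remains is $r^{\varphi_r}(r+1)^{\eps_r}$. Hence
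\[\eps_1=i+k^+,\qquad\varphi_1=l+k^-,\qquad\eps_2=j+k^-,\qquad\varphi_2=p+k^+ .\]
Exchanging $i$ and $p$ preserves both row lengths, exchanges $\eps_1$ and $\varphi_2$, and fixes $\varphi_1$ and $\eps_2$.
\end{proof}

\section{Conclusion}

The triangle and the pyramid of~\cite{CEM} are two cases of one mechanism. An automorphism of $\fg$ gives a twisted alcove, and a multiplicity-one property of its fixed subalgebra gives a trade-off (Theorem~\ref{theo:framework}). This applies to every symmetric space (Theorem~\ref{theo:symmetric}), and to walks with a free endpoint in every alcove (Theorem~\ref{theo:free}).

Some questions remain. Our scaffolding is obtained by sorting two lists, whereas the trapezium scaffolding of~\cite{CEM} is given by a short list of rules. We do not know such rules in general. A basis adapted to the quotient in Theorem~\ref{theo:positive} would be a first step. We have also treated only the alcoves bounded by the highest root. When there are two root lengths, the highest short root bounds a second family of alcoves, for which one can ask the same questions. Finally, Theorem~\ref{theo:vanishing} involves a single evaluation module, and we have not tried to remove the restriction of~\cite{HK2} when there are several.

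\end{document}
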